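\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\def\IR{\mathbb{R}}
\def\IZ{\mathbb{Z}}
\def\IP{\mathbb{P}}
\def\IE{\mathbb{E}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\QQ{\mathcal{Q}}
\def\UU{\mathcal{U}}
\def\hh{\mathfrak{h}}
\def\bT{\mathbf{T}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Strong solutions for regular subspaces]{Strong solutions for regular subspaces of symmetric stable processes}
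\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular subspace of a Dirichlet form has a Markov process of its own, and we ask how it is related to the original process. For a symmetric L\'evy process $Z$, we show that it is, in a canonical way, the sum of $Z$ and a continuous process. The main result concerns whether this continuous process is a function of $Z$ and the starting point. In dimension one it never is, unless it vanishes. For the symmetric $\alpha$-stable process in dimension $d\ge\alpha+1$, which includes Brownian motion in $\IR^3$, it is such a function for a dense family of proper regular subspaces.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of M. Fukushima, every regular Dirichlet form is associated with a symmetric Hunt process; see \cite{FOT}. The process depends on the domain of the form as well as on the formula for the energy. Given a regular Dirichlet form $(\EE,\FF)$, a closed subspace $\GG$ of $\FF$ is a \emph{regular subspace} if $(\EE,\GG)$ is again a regular Dirichlet form on the same $L^2$-space. It is \emph{proper} if $\GG\ne\FF$. Qian, Ying and Zheng \cite{QYZ} single out three problems:
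\begin{enumerate}
\item to decide whether proper regular subspaces exist;
\item to describe all of them;
\item to relate the process of $\GG$ to the process of $\FF$.
\end{enumerate}
This paper is about the third problem.

For 1-dim diffusions all three are understood. Fang, Fukushima and Ying \cite{FFY} described the regular subspaces of Brownian motion by scale functions, so that their processes arise from Brownian motion by a time change and a change of scale. This was extended to linear diffusions and quasidiffusions in \cite{FHY,LSY,LY3}, and traces were compared in \cite{LY2}. Li and Ying \cite{LY1} showed that a regular subspace inherits the jump and killing measures, and gave examples for multidimensional Brownian motion. In \cite{QYZ} it is proved that the 1-dim symmetric $\alpha$-stable process has proper regular subspaces exactly when $\alpha\ge1$, and these are described for $\alpha>1$. The third problem is left untouched there. Scale functions and time changes do not answer it, since a change of scale alters the jumps.

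Let $Z$ be the rotationally symmetric $\alpha$-stable process in $\IR^d$, $0<\alpha\le2$, with L\'evy measure $\nu$. Its Dirichlet form is
\[
\FF=H^{\alpha/2}(\IR^d),\qquad \EE(u,u)=\frac12\int_{\IR^d}|Du(x)|_\hh^2\,\d x .
\]
For $\alpha=2$ we take $\hh=\IR^d$, $Du=\nabla u$ and $M=Z$. For $\alpha<2$ we take $\hh=L^2(\nu)$ and $Du(x)=u(x+\cdot)-u(x)$, and $M$ is the compensated jump measure of $Z$. In both cases predictable $\hh$-valued processes can be integrated against $M$.

Let $\GG$ be a regular subspace and $R_\lambda$ the resolvent of its Hunt process. Fix a positive probability density on $\IR^d$. A pair $(Y,Z)$ on a filtered probability space is a \emph{solution} for $\GG$ if the following hold. The process $Z$ starts at $0$ and is $\alpha$-stable relative to the filtration. The process $Y$ is a copy of the Hunt process of $\GG$ with the given initial density, and is Markov relative to the filtration. Finally, for all $\lambda>0$, $f\in C_c$ and $u=R_\lambda f$,
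\begin{equation}\label{ito}
u(Y_t)=u(Y_0)+\int_0^t(\lambda u-f)(Y_s)\,\d s+\int_0^tDu(Y_{s-})\,\d M_s .
\end{equation}
For $\GG=\FF$ this is It\^o's formula for $Y=Y_0+Z$. We write $\zeta$ for the lifetime of $Y$.

\begin{theorem}\label{thm:sol}
Every regular subspace $\GG$ has a solution, and its law is unique. The process
\[A_t=Y_t-Y_0-Z_t\]
is continuous on $[0,\zeta)$, and it vanishes identically if and only if $\GG=\FF$.
\end{theorem}

Thus the two processes are driven by the same noise, and for $\alpha<2$ they have the same jumps. What remains to be understood is whether $A$ contains any new randomness. We call $\GG$ \emph{strong} if $Y$ is a.s. a measurable function of $(Y_0,Z)$. Our main theorem shows that the answer depends on the dimension.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2]$, and assume $\alpha\le1$ if $d=2$. The $d$-dim symmetric $\alpha$-stable process has a proper strong regular subspace if and only if $d\ge2$.
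\end{theorem}

In particular, none of the proper subspaces found in \cite{FFY,QYZ} on the line is strong. In higher dimensions we prove more than existence. For a totally disconnected compact set $K$, let $\FF^K$ be the closure in $\FF$ of
\[\mathcal C_K:=\{u\in C_c^\infty:\nabla u=0\text{ in a neighbourhood of }K\}.\]

\begin{theorem}\label{thm:dense}
Assume $\alpha\le d-1$. Every regular subspace is a Mosco limit of proper strong regular subspaces of the form $\FF^K$, with $K$ of Lebesgue measure zero. For each of them, $\zeta=\infty$ and the processes $Y$ and $(Y_0,Z)$ generate the same filtration. For every $t$, the random map $Y_0\mapsto Y_t$ is a.s. a measure preserving bijection of $\IR^d$ modulo null sets.
\end{theorem}

For example, there is a symmetric Hunt process in the plane which has exactly the jumps of the Cauchy process and no continuous martingale part. It is a function of these jumps and of its starting point, and yet it is not the Cauchy process. The case $d=2$, $1<\alpha\le2$ of Theorem \ref{thm:main} remains open; see Remark \ref{rmk:open}.

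We test strongness by a chaos expansion, an idea due to Veretennikov and Krylov \cite{VK} and developed for Dirichlet forms by Le Jan and Raimond \cite{LR}. The result on the line is reminiscent of the absence of strong solutions for sticky Brownian motion \cite{Bass,EP}. For Theorem \ref{thm:dense} we use two devices from homogenization: arrays of small balls of critical size \cite{RT,CM}, and thin fibres that produce nonlocal terms \cite{CS}. The new ingredient is a switch, made of symmetric random jumps, whose outcome is nearly decided by the path of $Z$. As in the Zeno effect \cite{MS}, it rests on the fact that a product of projections can turn a vector while hardly shortening it. Here the order of the factors is random and cannot be prescribed.

Section \ref{sec:pre} contains the chaos expansion. Theorem \ref{thm:sol} is proved in Section \ref{sec:sol}, and the `only if' part of Theorem \ref{thm:main} in Section \ref{sec:one}. Sections \ref{sec:switch}--\ref{sec:dense} prove Theorem \ref{thm:dense}, which contains the `if' part. Section \ref{sec:levy} treats general symmetric L\'evy processes.

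\subsection*{Notation}
\begin{itemize}
\item $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2=L^2(\IR^d)$, and $\widetilde v$ is the quasi continuous version of $v\in\FF$.
\item $B_R$ is the closed ball of radius $R$ about $0$.
\item $\IE_x$ is the expectation given the starting point $x$, and $\IE_{\rm Leb}=\int\IE_x\,\d x$. Functions vanish at the cemetery $\partial$.
\item For a bounded open set $V$, $\FF_V$ is the space of $u\in\FF$ that are a.e. constant on each component of $V$.
\end{itemize}

\section{A preliminary lemma}\label{sec:pre}
Let $\QQ$ be the set of closed symmetric forms $Q$ on $L^2$, not necessarily densely defined, whose domain lies in $\FF$ and which satisfy $Q\ge\EE$. A closed subspace of $\FF$, with the form $\EE$, is an element of $\QQ$. We give $\QQ$ the metrizable topology of strong convergence of the $1$-resolvents. This is Mosco convergence, and it implies strong convergence of the semigroups $P_t$ for $t>0$ \cite[\S2]{Mosco}. An increasing sequence of forms converges to its pointwise limit. An increasing sequence of closed subspaces converges to the closure of its union.

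A \emph{perturbation} is a form
\[
J(u,u)=\sum_{i=1}^m\int c_i(x)\big(u(x+a_i)-u(x)\big)^2\,\d x,
\]
where $a_i\ne0$ and the $c_i\ge0$ are bounded with compact support. Its \emph{range} is $\max|a_i|$, and its \emph{support} is the union of the sets $\supp c_i$ and $\supp c_i+a_i$. The process of $\EE+J$ is $Y=Y_0+Z+A$, where $A$ is piecewise constant and jumps by $a_i$ at rate $c_i(Y)$ and by $-a_i$ at rate $c_i(Y-a_i)$.

For $Q\in\QQ$, $f\in L^2$ and $0<s_1<\dots<s_n<t$, put $k_0=P_tf$ and
\[
k_n(s)=P_{s_1}DP_{s_2-s_1}D\cdots DP_{t-s_n}f\in L^2\otimes\hh^{\otimes n}.
\]
The \emph{defect} of $Q$ is
\[
\Delta_t(Q,f):=\norm f^2-\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}\norm{k_n(s)}^2\,\d s .
\]

\begin{lemma}\label{lem:chaos}
\begin{enumerate}[(i)]
\item The function $Q\mapsto\Delta_t(Q,f)$ is upper semicontinuous on $\QQ$.
\item Let $(Y,Z)$ be a solution for a regular subspace $Q$, or the pair just described for $Q=\EE+J$. Then $\IE[f(Y_t)\,|\,Y_0,Z]=K_tf(Y_0)$, where
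\[K_tf=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}k_n(s)\,\d M_{s_1}\cdots\d M_{s_n}.\]
Consequently
\begin{equation}\label{var}
\Delta_t(Q,f)=\IE_{\rm Leb}\Var\big(f(Y_t)\,|\,Y_0,Z\big)+\int f^2(1-P_t1)\,\d x .
\end{equation}
\item In the setting of (ii), let $\widehat K_t$ be defined like $K_t$ from the reversed process $\widehat Z_s=Z_{(t-s)-}-Z_{t-}$. Then $(K_tf,g)=(f,\widehat K_tg)$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q_j\to Q$ with semigroups $P^j$, and let $g_j\to g$ weakly. By symmetry, $P^j_sg_j\to P_sg$ weakly in $L^2$. Since $\EE(P^j_sg_j,P^j_sg_j)\le\norm{g_j}^2/s$, the convergence is also weak in $\FF$. Hence $DP^j_sg_j\to DP_sg$ weakly, and the same holds for functions with values in a Hilbert space. By induction each $k_n(s)$ converges weakly, and Fatou's lemma applies.

(ii) Let $L$ be the generator. For $u$ in a core of $L$, the martingale part of $u(Y)$ is $\int Du(Y_-)\,\d M$, plus in the second case a martingale orthogonal to $M$. Let $H$ be predictable with $\IE_{\rm Leb}\int_0^t|H_s|^2\d s<\infty$, and let $I=\int H\,\d M$. Then
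\[
\IE_{\rm Leb}[u(Y_s)I_s]=\int_0^s\IE_{\rm Leb}\big[Lu(Y_r)I_r+\langle Du(Y_r),H_r\rangle\big]\,\d r .
\]
This extends to the whole domain of $L$, because $\IE_{\rm Leb}\,g(Y_r)^2\le\norm g^2$. If we differentiate $\IE_{\rm Leb}[P_{t-s}f(Y_s)I_s]$ in $s$, the terms containing $L$ cancel, and so
\[
\IE_{\rm Leb}[f(Y_t)I_t]=\int_0^t\IE_{\rm Leb}\langle DP_{t-s}f(Y_s),H_s\rangle\,\d s .
\]
Iterating, we find that $f(Y_t)$ and $K_tf(Y_0)$ have the same inner product with every $g(Y_0)$ times a multiple integral of $M$. These products span the $L^2$-space of $(Y_0,Z|_{[0,t]})$ by It\^o's theorem \cite{Ito}. The later increments of $Z$ are independent of the past. This proves the expansion, and \eqref{var} follows from the It\^o isometry and $\IE_{\rm Leb}f(Y_t)^2=\int f^2P_t1\,\d x$.

(iii) Between elements of $\FF$, the adjoint of $\nabla$ is $-\nabla$, and the adjoint of $u\mapsto u(\cdot+z)-u$ is the same operator with $-z$. So transposing $(k_n(s),g)$ reverses time and the sign of the noise.
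\end{proof}

\section{Proof of Theorem \ref{thm:sol}}\label{sec:sol}
Let $Y$ be the Hunt process of $\GG$. By uniqueness of the Beurling--Deny decomposition, the local part and the jump measure of $\GG$ are those of $\FF$, and there is no killing measure; see \cite{LY1}. We use the calculus of additive functionals in \cite[\S5.2--5.3]{FOT}. In particular $Y_{\zeta-}=\partial$ on $\{\zeta<\infty\}$.

Suppose $\alpha<2$. The jump measure of $Y$ has compensator $1_{\{s<\zeta\}}\,\d s\,\nu(\d z)$. After $\zeta$, complete it by an independent Poisson measure. The result has deterministic compensator, so it is the jump measure of an $\alpha$-stable process $Z$. The martingale part of $u(Y)$ is the compensated sum of its jumps, which is \eqref{ito}. Clearly $Y-Z$ has no jumps before $\zeta$.

Suppose $\alpha=2$. The martingale parts $M^u$ of $u(Y)$ are continuous, and
\[\d\langle M^u,M^v\rangle=\nabla u\cdot\nabla v(Y_s)\,\d s.\]
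Take a dense sequence $(u_n)$ in $\GG$. Let $p(x)$ be the projection onto the span of the $\nabla u_n(x)$, with $p(\partial)=0$. Apply the Gram--Schmidt procedure to these vectors, and integrate its coefficients against the $M^{u_n}$. This gives a continuous martingale $N$ in $\IR^d$ with $\d\langle N\rangle=p(Y_s)\,\d s$ and $M^u=\int\nabla u(Y)\cdot\d N$. With an independent Brownian motion $W$, the process $Z=N+\int(I-p(Y))\,\d W$ is a Brownian motion, and \eqref{ito} holds.

For uniqueness, start the proof of Lemma \ref{lem:chaos}(ii) at a time $s$. It expresses the conditional expectation of $f(Y_t)$, given $Z$ and the past at time $s$, in terms of $P$, $D$, $Y_s$ and the increments of $Z$ on $[s,t]$. By iteration, the conditional finite dimensional laws of $Y$ given $(Y_0,Z)$ are determined by $\GG$.

If $\GG=\FF$, uniqueness gives $A=0$. If $A=0$, then $Y$ cannot escape to infinity in finite time. So $Y=Y_0+Z$ for all times, and $\GG=\FF$. \qed

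\section{Proof of the `only if' part of Theorem \ref{thm:main}}\label{sec:one}
Let $d=1$ and let $\GG$ be strong, say $Y=\Phi(Y_0,Z)$. We shall show that $\GG=\FF$. Write $Y^x=\Phi(x,Z)$. Statements about starting points hold for almost all of them.

\textbf{Step 1}. We show that solutions do not cross. Take independent starting points $Y_0,Y_0'$, independent of $Z$. Then $Y=\Phi(Y_0,Z)$ and $Y'=\Phi(Y_0',Z)$ are solutions in the filtration generated by $(Y_0,Y_0',Z)$. Let $\tau$ be the first time they meet in $\IR$, and let $Y''$ follow $Y$ before $\tau$ and $Y'$ afterwards. Then $Y''$ satisfies \eqref{ito}, so
\[
e^{-\lambda t}R_\lambda f(Y''_t)+\int_0^te^{-\lambda s}f(Y''_s)\,\d s
\]
is a martingale. Inverting the Laplace transform shows that $Y''$ is Markov with the transition function of $\GG$. Hence $(Y'',Z)$ is a solution, and uniqueness in law gives $Y''=\Phi(Y_0,Z)=Y$. So the two paths coincide after $\tau$. Their difference is continuous by Theorem \ref{thm:sol}. Therefore $x<y$ implies $Y^x\le Y^y$ as long as both are alive.

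\textbf{Step 2}. Fix $t$, and put $\varphi(x)=Y^x_t$ and $I=\{x:\varphi(x)\ne\partial\}$. Then $K_tf=f\circ\varphi$. Define $\widehat\varphi$ and $\widehat I$ in the same way from $\widehat Z$. By Lemma \ref{lem:chaos}(iii), a.s.
\begin{equation}\label{rev}
\int f(\varphi(x))g(x)\,\d x=\int f(y)g(\widehat\varphi(y))\,\d y
\end{equation}
for a countable dense family of $f,g$, and hence for all. So $\varphi:I\to\widehat I$ preserves Lebesgue measure and has inverse $\widehat\varphi$, modulo null sets.

Let $x<y$ lie in $I$. A path started between them stays between $Y^x$ and $Y^y$, so it cannot escape to infinity. Thus $(x,y)\subset I$, and $\varphi$ maps $(x,y)$ into $[\varphi(x),\varphi(y)]$. It follows that $\varphi(y)-\varphi(x)\ge y-x$. The same argument applies to $\widehat\varphi$, so equality holds.

\textbf{Step 3}. Using rational $t$, we see that $Y^y-Y^x=y-x$ until one of the paths dies. Since they die only by escaping to infinity, they die together. Hence the law of $Y^x-x$ does not depend on $x$, and $\GG$ is translation invariant. A closed translation invariant subspace of $\FF$ consists of all functions whose Fourier transforms vanish a.e. on some fixed set. This set is null because $\GG$ is dense in $L^2$. Thus $\GG=\FF$. \qed

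\section{A nearly deterministic switch}\label{sec:switch}
In Sections \ref{sec:switch}--\ref{sec:dense} we assume $\alpha\le d-1$, so the stable process is transient. Let $U\mu$ be the Riesz potential of $\mu$, normalized by the Green function, and let $\Cp$ be the corresponding capacity \cite{Landkof}. If $\Sigma\subset B_1$ is a finite union of closed balls, the probability of hitting $\Sigma$ is the potential of its equilibrium measure. By scaling,
\begin{equation}\label{hit}
\IP_y(\text{hit }x+\rho\Sigma)\le C\rho^{d-\alpha}\Cp(\Sigma)\,|y-x|^{\alpha-d},\qquad |y-x|\ge2\rho,
\end{equation}
with $C=C(d,\alpha)$.

A \emph{device} consists of disjoint closed balls $\Sigma_1,\dots,\Sigma_N\subset B_1$ with union $\Sigma$, rates $\lambda_l>0$, and unit vectors $e,v_1,\dots,v_N$ in a finite dimensional Euclidean space $H$. For a path $y(\cdot)$ that spends finite time in $\Sigma$, let $T=T_\infty$, where
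\[
\frac{\d T_s}{\d s}=-T_s\sum_l\lambda_l1_{\Sigma_l}(y(s))\,v_l\otimes v_l,\qquad T_0=I .
\]
This is a contraction of $H$. We shall arrange that it turns $e$ through nearly a right angle with almost no loss of length.

\begin{lemma}\label{lem:device}
For all $\ell,\gamma>0$ there is a device such that, for the stable process,
\begin{equation}\label{good}
\IP_y\big(|Te|^2\ge1-\ell,\ |\langle e,Te\rangle|\le\gamma\big)\ge1-\gamma\quad\text{for all }y\in\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $\ell=1$ take $\Sigma=B_1$, $v_1=e$ and $\lambda_1$ large. From every $y\in B_1$ the process spends positive time in the open ball, and Dini's theorem gives uniformity in $y$. It now suffices to show that the assertion for $\ell$ and all $\gamma$ implies the assertion for $4\ell/5$ and all $\gamma$.

\textbf{Step 1}. Fix $\gamma<1$, and $n$ with $(3/5)^n\le\gamma$. Choose a continuous $\phi\ge0$ supported in $B_{1/2}$ such that $U\phi\le1$ everywhere and $U\phi\ge1-\gamma/8n$ on $B_{1/2}$. A mollified equilibrium measure of a slightly smaller ball will do. Put $c=8n\norm\phi_\infty/\gamma$.

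Take a device $\Sigma'$ with parameters $(\ell,\gamma')$, where $\gamma'\le1/5$ is fixed below. For small $h$, define $\rho$ by $\rho^{d-\alpha}\Cp(\Sigma')=ch^d$, so that $\rho/h\to0$. Place a copy $x_j+\rho\Sigma'$ at each $x_j\in h\IZ^d\cap B_{1/2}$, and multiply its rates by $\rho^{-\alpha}$. The new space is the orthogonal sum
\[H=\IR e\oplus\bigoplus_j(\IR e_j\oplus H_j),\qquad |e|=|e_j|=1.\]
Copy $j$ acts on $\IR n_j\oplus H_j$, with distinguished vector $n_j=(e+e_j)/\sqrt2$, and as the identity on the orthogonal complement. Let $T_j$ be its contraction.

\textbf{Step 2}. Start the process in some copy. By \eqref{hit}, the expected number of copies visited is at most $1+Cc$. Choose $\gamma'$ with $(1+Cc)\gamma'\le\gamma/4$. By the strong Markov property and scaling, with probability at least $1-\gamma/4$ every visited copy satisfies the two inequalities in \eqref{good}, with $(n_j,T_j,\gamma')$ in place of $(e,T,\gamma)$. The probability of returning to a copy after visiting another one is $O((\rho/h)^{d-\alpha})$, which tends to $0$.

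Next we show that many copies are visited. Let $\mu_j$ be the multiple of the equilibrium measure of copy $j$ with mass $h^d\phi(x_j)$. Then $U\mu_j\le\norm\phi_\infty/c=\gamma/8n$. By convergence of Riemann sums, $\sum_{j\ne k}U\mu_j=U\phi+o(1)$ on copy $k$, uniformly in $k$. So this sum is at least $1-\gamma/8n-o(1)$ on copy $k$, and at most $1+\gamma/8n+o(1)$ on the other copies. Its value at a point is the mean of its value at the first hit of those other copies. Hence, for small $h$, from any point of any copy another copy is hit with probability at least $1-\gamma/2n$.

Altogether, with probability at least $1-\gamma$ the path visits distinct copies $j_1,\dots,j_k$ one after another, $k\ge n$, and all of them satisfy the two inequalities.

\textbf{Step 3}. On this event $T=T_{j_1}\cdots T_{j_k}$. We have
\begin{gather*}
T_je=c_je+w_j,\qquad w_j\in\IR e_j\oplus H_j,\qquad c_j=\tfrac12\big(1+\langle n_j,T_jn_j\rangle\big),\\
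1-|T_je|^2=\tfrac12\big(1-|T_jn_j|^2\big).
\end{gather*}
So $|c_j|\le3/5$ and $1-|T_je|^2\le\ell/2$ for the visited copies. Each $w_j$ is fixed by all the other contractions. Applying the factors from right to left gives
\[
|\langle e,Te\rangle|\le(3/5)^k\le\gamma,\qquad 1-|Te|^2\le\frac\ell2\sum_{i\ge0}(3/5)^{2i}\le\frac{4\ell}5 .\qedhere
\]
\end{proof}

We now turn a device into a finite Markov chain. Let $S=\{0,1\}\times\IZ_p$, with elements $s=(b,\omega)$. A \emph{switch} is a bounded measurable family of rates $r(y;s,s')=r(y;s',s)\ge0$ vanishing for $y\notin\Sigma$. Given a path $y(\cdot)$, we run the chain on $S$ with rates $r(y(t);\cdot,\cdot)$, and denote its final state by $(b_\infty,\omega_\infty)$.

\begin{lemma}\label{lem:switch}
For every $\eta>0$ there is a finite union $\Sigma\subset B_1$ of closed balls with the following property. For all large $p$ there are a switch and a $\{0,1\}$-valued function $\beta(s_0,y(\cdot))$ such that, if $s_0$ is uniform and $y(\cdot)$ is an independent stable process started at any $y\in\Sigma$, then
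\[
\IP(b_\infty\ne b_0)\ge\tfrac14,\qquad \IP\big(b_\infty\ne\beta(s_0,y(\cdot))\big)\le\eta .
\]
\end{lemma}

\begin{proof}
Take a device satisfying \eqref{good} and a standard Gaussian vector $g_0\in H$. While the path is in $\Sigma_l$, replace at rate $\lambda_l$ the component along $v_l$ by a fresh standard normal variable. Given the path, the final vector $g_\infty$ is standard Gaussian, and $\IE[\langle g_\infty,e\rangle\,|\,g_0]=\langle g_0,Te\rangle$. On the event in \eqref{good}, the variable $\langle g_\infty,e\rangle$ is therefore within $\sqrt\ell$ in $L^2$ of $\langle g_0,Te\rangle$. The latter has covariance at most $\gamma$ in modulus with $\langle g_0,e\rangle$.

Let $F(g)=\sgn\langle g,e\rangle$, and let $\bT$ be the transition operator from $g_0$ to $g_\infty$ given the path. With norms taken in Gaussian measure, we conclude that
\begin{equation}\label{TF}
\IE_y\norm{\bT F}_{L^1}\to1,\qquad\IE_y(F,\bT F)\to0\qquad\text{as }\ell,\gamma\to0,
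\end{equation}
uniformly in $y\in\Sigma$. Fix $\ell$ and $\gamma$ small.

Identify each half-space $\{F=\pm1\}$ with an interval by a measure isomorphism, and cut it into $p$ equal pieces. Label the $2p$ cells by $S$, with $b$ recording the half-space. The conditional expectations $E_p$ on these cells tend strongly to the identity. Let $\Pi_l$ be the projection that integrates out the direction $v_l$. The generator $\lambda_l(E_p\Pi_lE_p-I)$, used for $y\in\Sigma_l$, defines a switch. Let $\bT_p$ be its transition operator.

Given the path, $\bT F$ is a mixture of the functions $\Pi_{l_1}\cdots\Pi_{l_k}F$ according to the rings of the Poisson clocks. The function $\bT_pF$ is the same mixture with $E_p\Pi_lE_p$ in place of $\Pi_l$. Each fixed product converges, and the mean number of rings is bounded in $y$. Hence $\sup_y\IE_y\norm{\bT_pF-\bT F}_{L^2}\to0$. Let $\beta$ be given by the sign of $\bT_pF$. The two probabilities in the lemma are then $\frac12(1-\IE_y(F,\bT_pF))$ and $\frac12(1-\IE_y\norm{\bT_pF}_{L^1})$, and \eqref{TF} finishes the proof.
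\end{proof}

For such a switch put $h_s(y)=\IE_{y,s}\,b_\infty$. Duhamel's formula, with the time tending to infinity, gives
\begin{equation}\label{cell}
h_s=b+Uq_s,\qquad q_s(y)=\sum_{s'}r(y;s,s')\big(h_{s'}(y)-h_s(y)\big).
\end{equation}
By symmetry of $r$ we have $\sum_sq_s=0$. Define
\[\theta=\frac1p\sum_\omega\int q_{(0,\omega)}\,\d y.\]
The uniform law is invariant, so the probability of $b_\infty\ne b_0$ is unchanged by conditioning on $b_0=0$. Lemma \ref{lem:switch} then gives $\frac1p\sum_\omega Uq_{(0,\omega)}(y)\ge\frac14\IP_y(\text{hit }\Sigma)$. Letting $y\to\infty$, we obtain
\begin{equation}\label{theta}
\theta\ge\tfrac14\Cp(\Sigma).
\end{equation}

\section{Two approximations of a perturbation}\label{sec:approx}
We call a perturbation \emph{elementary} if
\[
J(u,u)=\kappa\sum_{i=1}^m\int_{C_i}\big(u(x+a_i)-u(x)\big)^2\,\d x,
\]
where $C_i$ is a closed cube disjoint from $C_i+a_i$. Repetitions are allowed. Approximate the $c_i$ boundedly and a.e. by step functions. This shows that every $\EE+J$ is a limit of forms with elementary perturbations, with no larger range and with supports in any given neighbourhood of the support of $J$.

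Fix an elementary $J$, pairwise coprime integers $p_1,\dots,p_m\ge1$ with product $p^*$, and distinct points $z_1,\dots,z_m\in[0,1)^d$. For small $\eps$, the \emph{sites of type $i$} are the points $\eps(k+z_i)$, $k\in\IZ^d$. The \emph{label} of such a site is $\omega=k_1\bmod p_i$. Let $\delta=p^*\eps$, and let $a_i^\eps$ be a point of $\delta\IZ^d$ nearest to $a_i$.

Consider the cubes of the grid $\delta\IZ^d$ that lie in $C_i$. In each of them, put sites of type $i$ in the same group if they have the same $k_2,\dots,k_d$ and the same $k_1\bmod p^*/p_i$. A group contains each label once. A \emph{cluster} of type $i$ consists of a group ($b=0$) and its translate by $a_i^\eps$ ($b=1$). Its sites are denoted by $x_s$, $s\in\{0,1\}\times\IZ_{p_i}$. Note that
\begin{equation}\label{crt}
x_s-x_{s'}\in p_j\eps\IZ^d\qquad\text{for all }j\ne i .
\end{equation}

Suppose that for each type $i$ we have signed measures $q_s$ on $B_1$, with $U|q_s|$ bounded and
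\[
\sum_\omega q_{(0,\omega)}(B_1)=-\sum_\omega q_{(1,\omega)}(B_1)=p_i\theta_i>0 .
\]
Define $\rho_i$ by $\theta_i\rho_i^{d-\alpha}=\kappa\eps^d$. Given two numbers $t_0,t_1$ for each cluster, consider the profiles
\begin{equation}\label{profile}
w(x_s+\rho_iy)=t_0+(t_1-t_0)\big(b+Uq_s(y)\big),\qquad y\in B_1 .
\end{equation}
The \emph{charge} at $x_s$ is the image of $(t_1-t_0)\rho_i^{d-\alpha}q_s$ under $y\mapsto x_s+\rho_iy$. Let $\mu_\eps$ be the sum of all charges.

\begin{lemma}\label{lem:hom}
Let $Q_\eps\in\QQ$. Suppose that, for any choice of the numbers $t_0,t_1$, every $w\in\FF$ satisfying \eqref{profile} belongs to the domain of $Q_\eps$, and
\[Q_\eps(w,v)=\EE(w,v)-\int\widetilde v\,\d\mu_\eps\]
for all $v$ in this domain. Then $Q_\eps\to\EE+J$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $u\in C_c^\infty$ and write $J(u,v)=-(\mu,v)$. The function $\mu$ is bounded, with compact support and integral zero. In each cluster take $t_b=u(x_{(b,0)})$. Then $\mu_\eps$ has total mass zero and converges weakly to $\mu\,\d x$. Let $\overline\mu_\eps$ be the mollification of $\mu$ at scale $\eps$, and put $w_\eps=U(\mu_\eps-\overline\mu_\eps)$.

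The sites are separated by a fixed multiple of $\eps$, and each charge has variation $O(\eps^d)$. So the charges within distance $a$ of a point, other than the nearest one, contribute $O(a^\alpha)$ to the potential there. The contribution of the remaining charges converges uniformly, by weak convergence. Hence $w_\eps$ differs uniformly by $o(1)$ from the potential of the nearest charge. In particular $w_\eps$ is bounded and tends to $0$ in measure. Also $|w_\eps(x)|\le C|x|^{\alpha-d-1}$ for large $x$. Therefore $w_\eps\to0$ in $L^2$, and $w_\eps\in\FF$.

On $x_s+2\rho_iB_1$, subtract from $u+w_\eps$ the right side of \eqref{profile}. The difference is uniformly $o(1)$, and its gradient is $O(1/\eps)$. Multiply it by a standard cutoff equal to $1$ on $x_s+\rho_iB_1$, and let $g_\eps$ be the sum over all sites of all clusters. Put $\rho=\eps^{d/(d-\alpha)}$. Then $g_\eps=o(1)$, $\nabla g_\eps=o(1/\rho)$, and $\supp g_\eps$ has measure $O(\rho^\alpha)$. It follows that $g_\eps\to0$ in $\FF$.

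Now $u_\eps=u+w_\eps-g_\eps$ satisfies \eqref{profile} and tends to $u$ in $L^2$. By hypothesis,
\[
Q_\eps(u_\eps,v)=\EE(u,v)-(\overline\mu_\eps,v)-\EE(g_\eps,v)=(\EE+J)(u,v)+o(1)\norm v_\FF .
\]
Let $L$ be the generator of $\EE+J$. The last display shows that the $1$-resolvent of $Q_\eps$, applied to $(1-L)u$, converges to $u$. Since $C_c^\infty$ is a core of $L$, the lemma follows.
\end{proof}

The first approximation makes the added jumps almost a function of $(Y_0,Z)$.

\begin{proposition}\label{prop:derand}
Let $J$ be a perturbation and $\eta_0>0$, and take finitely many pairs $(t,f)\in(0,\infty)\times C_c$. Every neighbourhood of $\EE+J$ contains a form $\EE+J'$ with $\Delta_t(\EE+J',f)<\eta_0$ for these pairs. The range of $J'$ can be taken less than that of $J$ plus $\eta_0$, and its support within distance $\eta_0$ of the support of $J$.
\end{proposition}

\begin{proof}
We may assume that $J$ is elementary. By repeating each term, we can make $\kappa$ as small as we wish without changing $J$ or $\Lambda=\kappa m$. Take switches $r_i$ from Lemma \ref{lem:switch}, with precision $\eta$ and distinct primes $p_i$, and take $q_s,\theta_i$ from \eqref{cell}. In every cluster of type $i$, let $J_\eps$ produce jumps
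\[
x_s+\rho_iy\ \longrightarrow\ x_{s'}+\rho_iy\qquad\text{at rate }\rho_i^{-\alpha}r_i(y;s,s').
\]
By \eqref{cell}, Lemma \ref{lem:hom} applies and $\EE+J_\eps\to\EE+J$. The range and support of $J_\eps$ are as required for small $\eps$. It remains to estimate the defect. The parameters will be chosen in the order $R_0,R,\kappa,\eta,(p_i),\eps$.

\textbf{Step 1}. Let $Y$ be the process of $\EE+J_\eps$, and put $X=Y_0+Z$. We have $f(Y_t)=0$ unless $X$ hits a fixed compact set by time $t$, and the probability of this is integrable in the starting point. So starting points outside a large ball $B_{R_0}$ contribute less than $\eta_0/2$ to \eqref{var}. From now on let $Y_0$ be uniform on $B_{R_0}$. It suffices to find a function $\widehat Y$ of $X$ such that $Y_t-\widehat Y=O(\eps)$ outside an event of arbitrarily small probability.

\textbf{Step 2}. A \emph{target} of type $i$ is a set $x+\rho_i\Sigma$, where $x\in[-R-1,R+1]^d$ is any site of type $i$, whether or not it belongs to a cluster. By \eqref{theta},
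\[\rho_i^{d-\alpha}\Cp(\Sigma)\le4\kappa\eps^d.\]
Let $C_R$ denote constants depending only on $R_0,R,d,\alpha$. A given target is hit by $X$ with probability at most $C_R\kappa\eps^d$. By \eqref{hit}, from one target the probability of hitting another of the same type is at most $C_R\kappa$. Consider the following events.
\begin{enumerate}[(a)]
\item $X$ stays in $[-R,R]^d$ up to time $t$.
\item $X$ does not hit two targets of the same type.
\item $X$ does not return to a target after hitting another one, and no target is visited both before and after time $t$.
\item $X$ hits no target whose centre is within $\sqrt\eps$ of the compact null set
\[\bigcup_i\big(\partial C_i\cup\partial(C_i+a_i)\big)+\Big\{\sum_jn_ja_j:n_j\in\{-1,0,1\}\Big\}.\]
\end{enumerate}
Event (a) is likely if $R$ is large. Event (b) fails with probability at most $mC_R\kappa^2=C_R\Lambda\kappa$, which is small if $\kappa$ is small.

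With the other parameters fixed, the probabilities of (c) and (d) tend to $1$ as $\eps\to0$. For (d) we count the targets concerned. For (c), let $\rho=\max\rho_i$. The expected number of targets hit is bounded. By \eqref{hit}, the probability of returning to a given target from distance $\sqrt{\rho\eps}$ tends to $0$. Other targets are farther away than this, and so is $X_t$ with probability tending to $1$.

\textbf{Step 3}. Assume (a)--(d). We always have $Y-X\in\eps\IZ^d$, and up to time $t$ this difference changes only while $X$ is in a target. Define a predicted displacement $\widehat A$, initially $0$, by going through the targets hit before time $t$ in order. Suppose the current one has type $i$, centre $x$ and label $\omega$. Let $y(\cdot)$ be the path of $X$ from its first hit of this target, recentred and rescaled by $\rho_i$. Put $b=0$ if $x+\widehat A\in C_i$, and $b=1$ if $x+\widehat A\in C_i+a_i$. In these two cases add
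\[\big(\beta_i((b,\omega),y(\cdot))-b\big)a_i\]
to $\widehat A$, and otherwise leave $\widehat A$ unchanged. At the end put $\widehat Y=X_t+\widehat A$. This is a function of $X$.

Suppose inductively that $Y-X-\widehat A=O(\eps)$ when the target is reached. Then $Y$ is at the site $x+(Y-X)$, in the same relative position as $X$. By (d), this site belongs to a cluster exactly when $b$ is defined, and it then has the same value of $b$. By (b), all earlier moves had other types. So by \eqref{crt} its label is also $\omega$. By (c), conditionally on $X$ and the earlier moves, the site of $Y$ now runs through the whole chain of the switch $r_i$ along $y(\cdot)$, before the next target and before time $t$. The induction therefore continues unless $b_\infty\ne\beta_i$.

\textbf{Step 4}. Let $\mathrm{err}_i(\omega,y(\cdot))$ be the conditional probability of $b_\infty\ne\beta_i$ given the path and the initial state $(b,\omega)$, summed over $b=0,1$. Put
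\[\Psi_i(\omega,x)=\IE_x\big[\mathrm{err}_i(\omega,y(\cdot));\ \text{hit }\rho_i\Sigma\big].\]
By Lemma \ref{lem:switch}, the average of $\Psi_i(\omega,x)$ over $\omega$ is at most $2\eta\,\IP_x(\text{hit }\rho_i\Sigma)$. For small $\eps$, each label is carried by at most $C_R\eps^{-d}/p_i$ targets of type $i$. Translating each target to the origin, we bound the probability that the induction stops by
\[
\sum_i\frac{C_R}{\eps^dp_i}\sum_\omega\int_{|x|\le C_R}\Psi_i(\omega,x)\,\d x\le C_R\sum_i\eta\kappa=C_R\Lambda\eta .
\]
This is small if $\eta$ is small, and the proof is complete.
\end{proof}

The second approximation replaces added jumps by a restriction of the domain. This is where the condition $\alpha\le d-1$ is essential.

\begin{proposition}\label{prop:darn}
Let $J$ be a perturbation of range less than $r$. Then $\EE+J$ is a limit of subspaces $\FF_V$ with $|V|\to0$, where every component of $V$ has diameter less than $100r$ and comes within distance $r$ of the support of $J$.
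\end{proposition}

\begin{proof}
We may assume that $J$ is elementary. Take $p_i=1$, so that the clusters are pairs of sites. Let $q_0=-q_1$ be half the equilibrium measure of $B_1$. Then \eqref{profile} says that $w=(t_0+t_1)/2$ on both balls of a cluster. Let $Q_\eps$ be the subspace of functions that are constant on the union of the two balls of each cluster. For such a function $v$, the version $\widetilde v$ takes this constant value q.e. on the closed balls, so $\int\widetilde v\,\d\mu_\eps=0$. By Lemma \ref{lem:hom}, $Q_\eps\to\EE+J$. The total measure of the balls tends to $0$. Fix a small $\eps$.

\textbf{Step 1}. We join the two centres of each cluster by a polygonal arc, so that the arcs are disjoint and have diameter at most $51r$. For $d\ge3$, perturb the straight segments.

For $d=2$, take three grids of open squares of side $4r$, shifted diagonally by multiples of $4r/3$. Each pair lies in a square of one of the grids, which divides the pairs into three classes. We treat the classes in turn. Join the pairs of the current class by disjoint arcs inside their squares, avoiding all other centres. This is possible because finitely many disjoint arcs do not disconnect an open square.

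The new arcs may cross those of earlier classes. Surround the old arcs by disjoint thin Jordan domains containing no other centres. In each domain choose a small disc missed by the new arcs. Then choose a homeomorphism of the domain, equal to the identity near the boundary, that maps this disc over the old arc. Replace the new arcs by their images, and approximate these by polygonal arcs. If the old diameters are at most $a$, the new ones are at most $6r+2(a+r)+r$. This gives the successive bounds $6r$, $21r$ and $51r$.

\textbf{Step 2}. Each centre has a small neighbourhood met only by its own arc. Expand it radially over the ball at this centre, by a homeomorphism supported in the ball of twice the radius. After another polygonal approximation, the sets $K_j$, each consisting of two balls and their arc $\Gamma_j$, are disjoint and have diameter less than $99r$. Let $V_a$ be the union of the open balls and the open $a$-neighbourhoods of the arcs.

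Since $\alpha\le d-1$, a segment has finite $(d-\alpha)$-dimensional Hausdorff measure, and hence zero capacity \cite{Landkof}. So there are $\chi_{j,n}\in C_c^\infty$ with $0\le\chi_{j,n}\le1$, equal to $1$ near $\Gamma_j$, supported in a fixed small neighbourhood of $K_j$, and tending to $0$ in $\FF$. Let $u\in Q_\eps$ be bounded, with value $u_j$ on the balls of $K_j$. The functions $u+\sum_j(u_j-u)\chi_{j,n}$ belong to $\bigcup_a\FF_{V_a}$. They are bounded in $\FF$ and tend to $u$ in $L^2$, so they tend to $u$ weakly in $\FF$. Hence $\FF_{V_a}$ increases to $Q_\eps$ as $a\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}
We first combine the two approximations into a step that can be iterated.

\begin{lemma}\label{lem:step}
Let $V$ be a bounded open set, $\UU$ an open neighbourhood of $\FF_V$ in $\QQ$, and $\eta>0$. Take finitely many pairs $(t,f)\in(0,\infty)\times C_c$. There is an open set $V'$ with $\overline{V'}\subset V$, $|V'|<\eta$ and components of diameter less than $\eta$, such that $\FF_{V'}\in\UU$ and $\Delta_t(\FF_{V'},f)<\eta$ for these pairs.
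\end{lemma}

\begin{proof}
With $\mathbf e_i$ the coordinate vectors, put
\[
J_k(u,u)=k^5\sum_{i=1}^d\int_{\{\dist(x,V^c)>1/k\}}\big(u(x+k^{-2}\mathbf e_i)-u(x)\big)^2\,\d x .
\]
This form vanishes on $\FF_V$. If $u_k\to u$ weakly and $(\EE+J_k)(u_k,u_k)$ is bounded, then the difference quotients of $u_k$ tend to $0$ locally in $V$, so $u\in\FF_V$. Thus $\EE+J_k\to\FF_V$ in the sense of Mosco.

Fix $k$ so large that $\EE+J_k\in\UU$ and that $r=2k^{-2}$ satisfies $200r<\min(\eta,1/k)$. Proposition \ref{prop:derand} gives $\EE+J'\in\UU$ with defects less than $\eta$. We may require that $J'$ has range less than $r$ and support at distance more than $150r$ from $V^c$. By Lemma \ref{lem:chaos}(i), the inequalities for the defects define an open set. Now apply Proposition \ref{prop:darn} to $J'$.
\end{proof}

\begin{lemma}\label{lem:closure}
Every regular subspace $\GG$ is a limit of forms $\EE+J$ with $J\ne0$.
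\end{lemma}

\begin{proof}
Let $P_t$ be the semigroup of $\GG$, and let $c>0$. As $t\downarrow0$, the forms $\EE(u,u)+ct^{-1}(u,u-P_tu)$ increase to $(1+c)\EE$ with domain $\GG$. This in turn tends to $\GG$ as $c\downarrow0$. So it suffices to approximate $I-P_t$ strongly by the operators of perturbations.

Divide $[-n,n)^d$ into cubes $C$ of side $1/n$, and put $p_{CC'}=(1_C,P_t1_{C'})/|C|$. Let $x\in C$ jump to the corresponding point of $C'$ at rate $p_{CC'}$. Let it also jump to each of the points $x+3nl\mathbf e_1$, $1\le l\le n$, at rate $(1-\sum_{C'}p_{CC'})/n$, and add the reverse jumps. The resulting operators have norm at most $2$, and they converge to $I-P_t$ on $C_c$. Adding a small term makes $J$ nonzero.
\end{proof}

Now take a neighbourhood of a given regular subspace. By Lemma \ref{lem:closure} and Proposition \ref{prop:darn}, it contains a closed neighbourhood $\UU_0$ of some $\FF_{V_0}$ with $\FF\notin\UU_0$. Enumerate the pairs $(t,f)$ with $t>0$ rational and $f$ in a countable uniformly dense subset of $C_c$. By Lemmas \ref{lem:step} and \ref{lem:chaos}(i), we can choose inductively open sets $V_n$ and closed neighbourhoods $\UU_n\subset\UU_{n-1}$ of $\FF_{V_n}$ such that
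\begin{enumerate}[(1)]
\item $\overline{V_n}\subset V_{n-1}$, $|V_n|<1/n$, and the components of $V_n$ have diameter less than $1/n$;
\item $\Delta_t(\cdot,f)<1/n$ on $\UU_n$ for the first $n$ pairs.
\end{enumerate}
The set $K=\bigcap_nV_n$ is compact, totally disconnected and of measure zero. The spaces $\FF_{V_n}$ increase. Let $\GG$ be the closure of their union.

Every element of $\mathcal C_K$ lies in some $\FF_{V_n}$. Conversely, cutting off and mollifying an element of $\FF_{V_n}$ gives elements of $\mathcal C_K$. Hence $\GG=\FF^K$. Normal contractions preserve each $\FF_{V_n}$, and so they preserve $\GG$. The algebra $\mathcal C_K$ vanishes nowhere, and it separates points because $K$ is totally disconnected. By the Stone--Weierstrass theorem, $\GG$ is a regular subspace.

Since $\FF_{V_n}\to\GG$, we have $\GG\in\UU_n$ for every $n$. In particular $\GG\ne\FF$, and $\Delta_t(\GG,f)\le0$ for all the enumerated pairs. By \eqref{var}, $\zeta=\infty$, and $Y_t$ is a function of $Y_0$ and $Z|_{[0,t]}$ for rational $t$. By right continuity, $\GG$ is strong and $Y$ is adapted to the filtration of $(Y_0,Z)$.

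Conversely, the construction of $Z$ in Section \ref{sec:sol} now uses no extra randomness, because $\zeta=\infty$ and, for $\alpha=2$, $p(x)=I$ a.e. So the two filtrations coincide. Finally, \eqref{rev} holds in any dimension, and it shows that $Y_0\mapsto Y_t$ is a measure preserving bijection. This proves Theorem \ref{thm:dense}, and with it the `if' part of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rmk:open}
For $d=2$ and $1<\alpha\le2$, arcs have positive capacity, and Step 2 in the proof of Proposition \ref{prop:darn} fails. The argument of Section \ref{sec:one} uses the order of the line. We do not know whether a proper strong regular subspace exists in this case.
\end{remark}

\section{Generalizations to L\'evy processes}\label{sec:levy}
Let $Z$ be any symmetric L\'evy process in $\IR^d$, with exponent
\[
\psi(\xi)=\tfrac12|\sigma^{\mathsf T}\xi|^2+\int(1-\cos\xi\cdot z)\,\nu(\d z),
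\]
where $\sigma$ is a $d\times k$ matrix of rank $k\ge0$. Put
\[\hh=\IR^k\oplus L^2(\nu),\qquad Du(x)=\big(\sigma^{\mathsf T}\nabla u(x),\,u(x+\cdot)-u(x)\big).\]
Let $M$ consist of the Brownian motion and the compensated jump measure in the L\'evy--It\^o decomposition of $Z$. The Dirichlet form of $Z$ is again $\frac12\int|Du|_\hh^2\,\d x$. Solutions and strong regular subspaces are defined as before.

\begin{theorem}
Theorem \ref{thm:sol} holds for every symmetric L\'evy process in $\IR^d$. If $d=1$, no proper regular subspace is strong.
\end{theorem}

\begin{proof}
Sections \ref{sec:pre} and \ref{sec:one} do not use the form of $\psi$. In Section \ref{sec:sol}, apply the first construction to the jumps of $Y$. Apply the second to the continuous parts of the martingales $M^u$, with $\sigma^{\mathsf T}\nabla$ in place of $\nabla$. This gives a Poisson measure and a Brownian motion relative to the same filtration, which are therefore independent. Together they define $Z$, and the rest of the argument is unchanged.
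\end{proof}

\begin{thebibliography}{99}
\bibitem{Bass} R. F. Bass, \emph{A stochastic differential equation with a sticky point}, Electron. J. Probab. \textbf{19} (2014), no. 32.
\bibitem{CS} M. Camar-Eddine and P. Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. \textbf{12} (2002), 1153--1176.
\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, 45--93.
\bibitem{EP} H.-J. Engelbert and G. Peskir, \emph{Stochastic differential equations for sticky Brownian motion}, Stochastics \textbf{86} (2014), 993--1021.
\bibitem{FFY} X. Fang, M. Fukushima and J. Ying, \emph{On regular Dirichlet subspaces of $H^1(I)$ and associated linear diffusions}, Osaka J. Math. \textbf{42} (2005), 27--41.
\bibitem{FHY} X. Fang, P. He and J. Ying, \emph{Dirichlet forms associated with linear diffusions}, Chin. Ann. Math.\ Ser. B \textbf{31} (2010), 507--518.
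\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem{Ito} K. It\^o, \emph{Spectral type of the shift transformation of differential processes with stationary increments}, Trans. Amer. Math. Soc. \textbf{81} (1956), 253--263.
\bibitem{Landkof} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
\bibitem{LR} Y. Le Jan and O. Raimond, \emph{Integration of Brownian vector fields}, Ann. Probab. \textbf{30} (2002), 826--873.
\bibitem{LSY} L. Li, W. Sun and J. Ying, \emph{Effective intervals and regular Dirichlet subspaces}, arXiv:1805.09499.
\bibitem{LY1} L. Li and J. Ying, \emph{Regular subspaces of Dirichlet forms}, Festschrift Masatoshi Fukushima, World Scientific, 2015, 397--420.
\bibitem{LY2} L. Li and J. Ying, \emph{On structure of regular Dirichlet subspaces for one-dimensional Brownian motion}, Ann. Probab. \textbf{45} (2017), 857--872.
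\bibitem{LY3} L. Li and J. Ying, \emph{Fukushima subspaces of quasidiffusions}, arXiv:2303.07567.
\bibitem{MS} B. Misra and E. C. G. Sudarshan, \emph{The Zeno's paradox in quantum theory}, J. Math. Phys. \textbf{18} (1977), 756--763.
\bibitem{Mosco} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. \textbf{123} (1994), 368--421.
\bibitem{QYZ} D. Qian, J. Ying and Y. Zheng, \emph{Regular subspaces of symmetric stable processes}, arXiv:2207.09166.
\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.
\bibitem{VK} A. Yu. Veretennikov and N. V. Krylov, \emph{On explicit formulas for solutions of stochastic equations}, Math. USSR-Sb. \textbf{29} (1976), 239--256.
\end{thebibliography}

\end{document}
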